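\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Fluctuations of the spatial $\Lambda$-Fleming-Viot process with selection\\ beyond the small impact regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

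\begin{abstract}
We consider allele frequencies in the spatial $\Lambda$-Fleming-Viot process with selection on $\R^d$, with impact parameter $u$ and space rescaled by $\delta$. Forien and Penington proved a central limit theorem when $u=o(\delta^{d+2})$ for local dispersal, and when $u=o(\delta^{2\alpha})$ for $\alpha$-stable dispersal. We prove one whenever the natural size of the fluctuations tends to zero. For local dispersal this means $u=o(\delta)$ if $d=1$, $u\to0$ if $d=2$, and no condition at all if $d\geq3$. For stable dispersal it means $u\to0$. In this range, coalescence of nearby lineages can modify both the reaction term and the strength of the noise. We also find the exact range in which the original centering term is valid. It is $u=o(\delta^{d-2})$ for local dispersal in $d\geq3$, and $u=o(|\log\delta|^{-2})$ for local dispersal in $d=2$ and for stable dispersal. For $d\leq3$ and for stable dispersal, we give a corrected centering term which is valid throughout.
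\end{abstract}

\section*{Introduction}

When a gene exists in two forms in a population spread over a large habitat, the local frequency of each form is shaped by dispersal, by natural selection and by the randomness of reproduction, known as genetic drift. The first two forces are usually summarised by a reaction-diffusion equation, and the third by a small Gaussian correction. How strong can genetic drift be before this description has to be changed, and what replaces it?

We study this question for the spatial $\Lambda$-Fleming-Viot process with selection (SLFVS), which originates in \cite{Eth08,BEV10}. In this model, reproduction events fall on random balls, and each event replaces a fraction $u$ of the population in its ball by the offspring of one parent. The \emph{impact} $u$ measures the strength of genetic drift. The radii of the balls are either fixed (the Brownian case) or heavy-tailed with index $\alpha$ (the stable case).

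Etheridge, V\'eber and Yu \cite{EVY20} let $u$ tend to zero as a power of the spatial scaling parameter $\delta$. They obtained the Fisher-KPP equation or its fractional analogue, with a Wright-Fisher noise surviving in one dimension. Forien and Penington \cite{FP17} then extended Norman's non-spatial central limit theorem \cite{Nor75} to the SLFVS. They showed that the fluctuations about a deterministic centering term converge to the solution of a linear stochastic partial differential equation. Their proof linearises the selection term and shows that the quadratic remainder is negligible, and this requires a very small impact. Central limit theorems for the neutral model with mutation, where the drift is linear, can be found in \cite{For22}. With selection, we know of no improvement on the conditions of \cite{FP17}.

Our results are compared with these conditions in the following table.
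\begin{center}
\begin{tabular}{l|c|c|c}
 & \cite{FP17} & same centering and limit & Gaussian limit\\
 & & (Theorems \ref{thm:centre}, \ref{thm:bias}) & (Theorem \ref{thm:clt})\\ \hline
Brownian, $d=1$ & $u=o(\delta^3)$ & $u=o(\delta)$ & $u=o(\delta)$\\
Brownian, $d=2$ & $u=o(\delta^4)$ & $u=o(|\log\delta|^{-2})$ & $u\to0$\\
Brownian, $d\geq3$ & $u=o(\delta^{d+2})$ & $u=o(\delta^{d-2})$ & any $u\in(0,1]$\\
stable & $u=o(\delta^{2\alpha})$ & $u=o(|\log\delta|^{-2})$ & $u\to0$
\end{tabular}
\end{center}
The thresholds in the middle column are sharp. In the last column, the process is centred at its mean, and the coefficients of the limit are in general different from those of \cite{FP17}. For instance, take genic selection with a fixed impact in $d\geq3$. Then the selection term and the variance of the noise are both multiplied by the probability $\kappa\in(0,1)$ that two lineages started uniformly in the ball of one event never coalesce.

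In the last column, the quadratic remainder is no longer negligible, so we use a different method. The Clark-Ocone formula \cite{LP11} writes the centred process exactly as a stochastic integral against the Poisson process of events. The integrand is the expected effect of one event on the future of the population, and it can be read from the dual process of potential ancestors. The central limit theorem then follows from a law of large numbers for this integrand, which needs no rate of convergence.

Several ingredients come from earlier work. The dual is that of \cite{BEV10,EVY20}, decorated with a voting rule in the spirit of \cite{EFP17}. Averaging a reaction term over the local equilibrium of the neutral dynamics is the principle behind the hydrodynamic limit of Cox, Durrett and Perkins \cite{CDP13} for voter model perturbations in $d\geq3$. A non-coalescence probability appears in the noise of the neutral voter model \cite{PS83}. The Clark-Ocone formula has been used to study fluctuations of stochastic heat equations, see for example \cite{GL20,CKNP22}. Non-equilibrium fluctuations are also known for particle systems with fast stirring \cite{BDP92}, whose local equilibria, unlike ours, are product measures.

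The model is defined in Section \ref{sec:model} and the results are stated in Section \ref{sec:results}. Section \ref{sec:dual} sets up the dual and the martingale representation. The central limit theorem is proved in Section \ref{sec:clt}, in the Brownian and stable cases together, and the centering term is studied in Section \ref{sec:centre}. The appendix contains the estimates on ancestral lineages.

\section{Definition of the model}\label{sec:model}

\subsection{The spatial $\Lambda$-Fleming-Viot process with selection}

The two types are called $0$ and $1$, and $q_t(x)\in[0,1]$ is the frequency of type $1$ at $x\in\R^d$. We identify a function on $\{0,1\}^n$ with its multilinear extension to $[0,1]^n$. Fix $m\geq1$ and $p:\{0,1\}^m\to[0,1]$, and define the polynomial
\[
F(v)=v-p(v,\dots,v).
\]
Genic selection corresponds to $p(k_1,k_2)=k_1k_2$, that is, to $F(v)=v(1-v)$.

\begin{definition}\label{def:model}
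The SLFVS with impact $u\in(0,1]$, selection parameter $\mathsf s\in[0,1]$ and radius measure $\mu$ is driven by a Poisson process of events $(t,x,r)$ with intensity $dt\,dx\,\mu(dr)$. At each event, $y_1,\dots,y_m$ are drawn independently and uniformly in $B(x,r)$. The event is \emph{selective} with probability $\mathsf s$ and \emph{neutral} otherwise. The parental type $k\in\{0,1\}$ equals $1$ with probability $q_{t-}(y_1)$ at a neutral event, and with probability $p(q_{t-}(y_1),\dots,q_{t-}(y_m))$ at a selective one. Then
\[
q_t=q_{t-}+u\one_{B(x,r)}(k-q_{t-}).
\]
\end{definition}

This is the haploid model of \cite{FP17}, and we consider the same two radius measures.
\begin{itemize}
\item[(B)] \emph{Brownian case}: $\mu$ is the unit mass at some $R>0$. We then set $\alpha=2$.
\item[(S)] \emph{Stable case}: $\mu(dr)=\one_{r\geq1}r^{-d-\alpha-1}dr$, with $0<\alpha<2\wedge d$.
\end{itemize}
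In both cases bounded sets are hit by events at a finite rate. The events on which $q_t(x)$ depends are therefore found by a non-explosive branching exploration, and are almost surely finite in number. We use the resulting version of the process, which is defined at every $x$.

\subsection{The rescaled process}

Let $V_r$ be the volume of a ball of radius $r$. We write $\overline\phi(x,r)$ for the average of $\phi$ over $B(x,r)$, and repeated bars denote repeated averages with the same radius. Set $\la\phi,\psi\ra=\int\phi\psi\,dx$ and $\|\phi\|_*=\|\phi\|_1+\|\phi\|_\infty$. Let $\mathcal C$ be the set of functions $\R^d\to[0,1]$ with bounded continuous derivatives up to order two.

Fix $w_0\in\mathcal C$, $s_0\in(0,1]$ and $T\geq1$. Take $\delta_N\in(0,1/2]$ tending to zero and any sequence $u_N\in(0,1]$. Run the SLFVS with impact $u_N$ and selection parameter $s_N=s_0\delta_N^\alpha$, starting from $w_0(\delta_N\,\cdot)$. Let $q^N_t(x)$ be its value at time $t/(u_N\delta_N^\alpha)$ and location $x/\delta_N$. This is the scaling of \cite{FP17}, with their constant $u$ absorbed into their $\varepsilon_N$.

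Define
\[
\nu_N=V_R\,\delta_N^{-2}\times(\text{unit mass at }\delta_NR)\ \text{ in (B)},\qquad
\nu_N(dr)=V_1\one_{r\geq\delta_N}\frac{dr}{r^{\alpha+1}}\ \text{ in (S)}.
\]
Let $|\nu_N|$ be the total mass, $\hat\nu_N=\nu_N/|\nu_N|$ and $b=s_N|\nu_N|$. The constant $b$ equals $s_0V_R$ in (B) and $s_0V_1/\alpha$ in (S).

We write $e$ for the data of a rescaled event other than its time. These are its ball $B_e=B(x,r)$, its nature, the points $y_i$, and a uniform variable used to draw $k$. Then $q^N$ is driven by a Poisson process $\Pi$ with intensity $dt\,\Lambda(de)$, where the $(x,r)$-marginal of $\Lambda$ is $u_N^{-1}V_r^{-1}dx\,\nu_N(dr)$. An event maps $q$ to
\[
\Theta_eq=q+u_N\one_{B_e}(k-q).
\]
For a polynomial $G$, the corresponding bold letter denotes the operator
\[
\bG(q)(x)=\int\overline{G(\overline q)}(x,r)\,\hat\nu_N(dr).
\]
We also set $L_N\phi=\int(\overline{\overline\phi}(\cdot,r)-\phi)\,\nu_N(dr)$. With $\tilde\Pi$ the compensated Poisson process, Definition \ref{def:model} gives
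\begin{equation}\label{eq:sde}
dq^N_t=\big(L_Nq^N_t-b\bF(q^N_t)\big)dt+\int(\Theta_eq^N_{t-}-q^N_{t-})\,\tilde\Pi(dt,de).
\end{equation}
On smooth functions, $L_N$ converges to the operator
\[
\D=\frac{V_RR^2}{d+2}\Delta\ \text{ in (B)},\qquad
\D\phi=V_1\int_0^\infty(\overline{\overline\phi}(\cdot,r)-\phi)\frac{dr}{r^{\alpha+1}}\ \text{ in (S)}.
\]
The latter is a multiple of the fractional Laplacian.

\section{Statement of the results}\label{sec:results}

Two parameters govern the results. The first, $\sigma_N$, is the size of the fluctuations on the macroscopic scale. The second, $\theta_N$, measures how likely two nearby lineages are to coalesce.
\begin{center}
\begin{tabular}{c|cccc}
 & (B), $d=1$ & (B), $d=2$ & (B), $d\geq3$ & (S)\\ \hline
$\sigma_N^2$ & $u_N/\delta_N$ & $u_N$ & $u_N\delta_N^{d-2}$ & $u_N$\\
$\theta_N$ & $u_N/\delta_N$ & $u_N|\log\delta_N|$ & $u_N$ & $u_N|\log\delta_N|$
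\end{tabular}
\end{center}
Constants $c,C>0$ never depend on $N$, and $a_N\asymp a_N'$ means $ca_N'\leq a_N\leq Ca_N'$.

\subsection{The effective coefficients}

Let $q^\circ$ be the rescaled process with every event treated as neutral, started from the constant $v\in[0,1]$. For a polynomial $G$, set
\[
G_N(v)=\E\big[\bG(q^\circ_1)(0)\big].
\]
This defines the \emph{effective selection function} $F_N$. The next proposition is proved in the appendix.

\begin{proposition}\label{prop:eff}
\begin{enumerate}
\item[(i)] $F_N$ is a polynomial of degree at most $m$ with coefficients bounded uniformly in $N$, and $v-F_N(v)\in[0,1]$ for $v\in[0,1]$. If $G(v)=v(1-v)$, then $G_N=\kappa_NG$ for some $\kappa_N\in[0,1]$.
\item[(ii)] $\sup_{[0,1]}|F_N-F|\leq C\theta_N$ and $1-\kappa_N\asymp\theta_N\wedge1$.
\item[(iii)] If $u_N\leq1/2$, then $\kappa_N\geq\exp(-C\theta_N)$.
\item[(iv)] In (B) with $d\geq3$ and $u_N\equiv u\in(0,1]$, the pair $(F_N,\kappa_N)$ converges to a limit $(F_*,\kappa)$ with $0<\kappa<1$. If $d=3$, then $\sup_{[0,1]}|F_N-F_*|\leq C\delta_N$.
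\end{enumerate}
\end{proposition}

From now on we assume that
\begin{equation}\label{eq:H}
\sigma_N\to0,\qquad F_N\to F_*,\qquad\kappa_N\to\kappa.
\end{equation}
Only the first condition is a restriction, since by (i) the other two hold along a further subsequence of any subsequence. No extraction is needed in case (iv). Nor is it needed if $\theta_N\to0$, in which case $F_*=F$ and $\kappa=1$.

\subsection{The central limit theorem}

Let $f$ solve
\begin{equation}\label{eq:pde}
\partial_tf_t=\D f_t-bF_*(f_t),\qquad f_0=w_0.
\end{equation}
All such equations are understood in mild form. Since $F_*(0)\leq0\leq F_*(1)$, the solution is global, and $f_t\in\mathcal C$. For $\|\varphi\|_*<\infty$, define the quadratic form
\begin{align*}
Q_t(\varphi)&=\kappa V_R^2\,\la f_t(1-f_t),\varphi^2\ra&&\text{in (B)},\\
Q_t(\varphi)&=\int_0^\infty\!\!\int_{\R^d}\Big[\overline{f_t}\,\big(\overline{(1-f_t)\varphi}\big)^2+(1-\overline{f_t})\big(\overline{f_t\varphi}\big)^2\Big](x,r)\,dx\,\frac{V_r^2\,dr}{r^{d+\alpha+1}}&&\text{in (S)}.
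\end{align*}
Let $M$ be the Gaussian noise, white in time, with $\Var M_t(\varphi)=\int_0^tQ_s(\varphi)ds$. In (B), $dM=V_R\sqrt{\kappa f(1-f)}\,dW$ for a space-time white noise $W$. In (S), $M$ is the coloured noise of \cite{FP17}. The limiting fluctuations solve
\begin{equation}\label{eq:spde}
dz_t=\big[\D z_t-bF_*'(f_t)z_t\big]dt+dM_t,\qquad z_0=0.
\end{equation}
This means that $\la z_t,\phi\ra=\int_0^t\!\int\varphi_{s,t}(x)M(dx\,ds)$ for $\phi\in\mathcal S(\R^d)$, where
\begin{equation}\label{eq:back}
\partial_s\varphi_{s,t}+\D\varphi_{s,t}-bF_*'(f_s)\varphi_{s,t}=0,\qquad\varphi_{t,t}=\phi.
\end{equation}

\begin{theorem}[Central limit theorem]\label{thm:clt}
Assume \eqref{eq:H} and let $w^N_t=\E[q^N_t]$. Then $w^N\to f$ uniformly on $[0,T]\times\R^d$, and $\E\sup_{t\leq T}|\la q^N_t-f_t,\phi\ra|\to0$ for every $\phi\in\mathcal S(\R^d)$. Moreover,
\[
Z^N_t=\sigma_N^{-1}(q^N_t-w^N_t)
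\]
converges in distribution in $D([0,T],\mathcal S'(\R^d))$ to the solution $z$ of \eqref{eq:spde}.
\end{theorem}

\begin{remark}
The condition $\sigma_N\to0$ cannot be dropped in general. In (B) with $d=1$ and $u_N$ proportional to $\delta_N$, the process $q^N$ itself has a random limit \cite{EVY20}. The same happens for the neutral model with heavy-tailed radii and fixed impact \cite{BEV13}.
\end{remark}

\begin{remark}
In (B) with $d=2$, the limit is non-degenerate whenever $u_N|\log\delta_N|$ is bounded, by Proposition \ref{prop:eff}(iii). If this quantity diverges, $\kappa$ may vanish, and the theorem then only says that $Z^N\to0$. We do not find the right normalisation in that regime, and we do not treat fixed impact in $d=2$, for which the natural scaling of selection is different \cite{EFPS17}. When $u_N|\log\delta_N|$ has a positive limit, \cite{CG86} suggests that $F_*$ can be expressed through Kingman's coalescent. We neither prove nor use this.
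\end{remark}

\subsection{The centering term}

The centering term of \cite{FP17} is the solution of
\begin{equation}\label{eq:fN}
\partial_tf^N_t=L_Nf^N_t-b\bF(f^N_t),\qquad f^N_0=w_0.
\end{equation}
Let $\tilde f^N$ solve the same equation with $F_N$ in place of $F$. Both take values in $[0,1]$, because $v-s_NF(v)$ and $v-s_NF_N(v)$ do.

\begin{theorem}[Deterministic centering]\label{thm:centre}
Assume \eqref{eq:H}. In the definition of $Z^N$, the mean $w^N$ can be replaced, without changing the limit, by
\begin{enumerate}
\item[(i)] $f^N$, if $\theta_N=o(\sigma_N)$; in this case $F_*=F$ and $\kappa=1$;
\item[(ii)] $\tilde f^N$, in (S) and in (B) with $d\leq3$;
\item[(iii)] $f$ itself, in (B) with $d=3$, if $u_N$ is constant and $w_0$ has bounded continuous derivatives up to order four.
\end{enumerate}
\end{theorem}

Part (i) is the conclusion of the two central limit theorems of \cite{FP17}, and its hypothesis is the middle column of the table in the introduction. In (B) with $d=1$, this hypothesis is just $\sigma_N\to0$. The next result shows that it is optimal in the other cases too.

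\begin{theorem}[Bias due to genetic drift]\label{thm:bias}
Consider (S), or (B) with $d\geq2$, and suppose that $\theta_N\to0$. Let $\beta$ solve
\[
\partial_t\beta_t=\D\beta_t-bF'(f_t)\beta_t-\tfrac b2f_t(1-f_t)F''(f_t),\qquad\beta_0=0.
\]
With the numbers $\Gamma_N\asymp\theta_N$ defined in \eqref{eq:Gamma},
\begin{equation}\label{eq:bias}
\sup_{t\leq T}\|w^N_t-f^N_t-\Gamma_N\beta_t\|_\infty=o(\theta_N).
\end{equation}
Consequently, if $\Gamma_N/\sigma_N\to\varrho<\infty$, then $\sigma_N^{-1}(q^N-f^N)$ converges in distribution to $z+\varrho\beta$. If $\theta_N/\sigma_N\to\infty$ and $f(1-f)F''(f)$ is not identically zero on $[0,T]\times\R^d$, then this sequence is not tight.
\end{theorem}

\section{Duality and martingale representation}\label{sec:dual}

We now drop the index $N$ from $q$, $w$, $u$, $\delta$, $\nu$, $L$, $\sigma$ and $\theta$, and all times lie in $[0,T]$ unless stated otherwise. The filtration of $\Pi$ is $(\mathcal F_t)$. Expectations over the population are written $\E$, and expectations over dual processes and random walks are written $\bE$.

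\subsection{The dual process}

The dual consists of particles $\xi_t=(\xi^1_t,\dots,\xi_t^{n_t})$ and a function $H_t:\{0,1\}^{n_t}\to[-1,1]$. It is driven by an independent copy of $\Pi$. At an event, each particle in $B_e$ is \emph{marked} independently with probability $u$. If some particle is marked, all marked particles are removed and the following update takes place.
\begin{itemize}
\item At a neutral event, one particle is added at $y_1$. Its variable is substituted in $H$ for all the marked variables.
\item At a selective event, $m$ particles are added at $y_1,\dots,y_m$, with variables $k_1,\dots,k_m$. The new function is $p(k_1,\dots,k_m)H^1+(1-p(k_1,\dots,k_m))H^0$, where $H^j$ is $H$ with all marked variables set to $j$.
\end{itemize}
If $H_0$ takes values in $[0,1]$, so does $H_t$. The \emph{neutral dual} $\xi^\circ$, with $n_t^\circ$ particles, is obtained by treating every event as neutral. It agrees with $\xi$ until a selective event marks a particle. Each particle is marked by selective events at rate $b$.

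Let $X$ be the symmetric random walk with generator $L$, started at $0$, and let $P_t$ be its semigroup. Let $Y$ be the difference of two independent copies of $X$, so that $Y_t$ has the law of $X_{2t}$. Each lineage of $\xi^\circ$ moves like $X$. For $\mathbf x=(x_1,\dots,x_n)$, write $q(\mathbf x)=(q(x_1),\dots,q(x_n))$.

\begin{lemma}\label{lem:dual}
Start the dual from $\xi_0=\mathbf x$ and $H_0$.
\begin{enumerate}
\item[(i)] For $\tau\leq t$, $\ \E[H_0(q_t(\mathbf x))\,|\,\mathcal F_{t-\tau}]=\bE[H_\tau(q_{t-\tau}(\xi_\tau))]$.
\item[(ii)] For each $n$, every moment of $\sup_{t\leq T}n_t$ is bounded uniformly in $N$ and $\mathbf x$.
\item[(iii)] Let $c_N=1+(m-1)s_N\in[1,m]$. For bounded $\psi\geq0$,
\[
\bE\sum_i\psi(\xi^i_t)\leq\exp((m-1)bt)\sum_{j=1}^n\bE\psi(x_j+X_{c_Nt}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x_i\in B_e$, we have $\Theta_eq(x_i)=(1-u)q(x_i)+uk$. Since $H$ is affine in each variable, $H(\Theta_eq(\mathbf x))$ is the average, over the marks, of $H$ with the marked variables set to $k$. Averaging over $k$ gives the update above. Apply this, backwards in time, to the finitely many relevant events, and use the invariance of $\Pi$ under time reversal.

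(ii) The number of particles increases at rate at most $bn_t$, and by at most $m-1$ each time. It is therefore dominated by a branching process which does not depend on $N$.

(iii) The change in $\sum_i\psi(\xi^i)$ at an event can only increase if each marked particle is given its own copy of the new particles. So the drift of this sum is at most $\sum_i\mathcal B\psi(\xi^i)$, where $\mathcal B=c_NL+(m-1)b$. Apply Dynkin's formula to the non-negative functions $\exp((t-s)\mathcal B)\psi$.
\end{proof}

An \emph{$n$-cluster} is a random vector $(y_1,\dots,y_n)$ obtained as follows. Draw $r$ from $\hat\nu$, then $y_0$ uniformly in $B(0,r)$, then the $y_i$ independently and uniformly in $B(y_0,r)$. For $G(v)=v^n$ we have
\begin{equation}\label{eq:cluster}
\bG(q)(x)=\bE\prod_{i=1}^nq(x+y_i),\qquad G_N(v)=\bE\big[v^{n^\circ_1}\big],
\end{equation}
where $\xi^\circ$ starts from an $n$-cluster. The second identity is Lemma \ref{lem:dual}(i) for $q^\circ$. Since $\int(1\wedge r^2)\nu(dr)\leq C$ and $|\nu|\asymp\delta^{-\alpha}$, we also have
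\begin{equation}\label{eq:move}
\int(1\wedge r^2)\,\hat\nu(dr)\leq C\delta^\alpha,\qquad\bE\big[1\wedge|y_i+X_t|^2\big]\leq C(\delta^\alpha+t).
\end{equation}

\subsection{Estimates on pairs of lineages}

Two particles at separation $z$ are marked by the same event at rate
\[
\lambda(z)=u\int\frac{|B(0,r)\cap B(z,r)|}{V_r}\,\nu(dr).
\]
Equivalently,
\begin{equation}\label{eq:lambda}
u^2\int\one\{z_1,z_2\in B_e\}\,\Lambda(de)=\lambda(z_1-z_2).
\end{equation}
With $(y_1,y_2)$ a $2$-cluster, set
\[
\ell(t)=\bE\lambda(Y_t),\qquad\ell^*(t)=\bE\lambda(y_1-y_2+Y_t),\qquad g(z)=\int_0^{mT}\bE\lambda(z+Y_t)\,dt,\qquad\tilde g=1\wedge g.
\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(i)] We have $\sup_z\bE\lambda(z+Y_t)=\ell(t)$. Uniformly in $t\geq0$, both $\ell(t)$ and $\ell^*(t)$ are $\asymp\sigma^2(\delta^2+t)^{-d/2}$ in (B), and $\asymp\sigma^2(\delta^\alpha+t)^{-1}$ in (S).
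\item[(ii)] $\|\lambda*\phi\|_\infty+\|g*\phi\|_\infty\leq C\sigma^2\|\phi\|_*$.
\end{enumerate}
\end{lemma}

Let $\eta=\sigma^2$, except in (B) with $d\geq4$, where we set $\eta=u\delta$. Then $\eta\to0$. Also $\eta=o(\theta)$, except in (B) with $d=1$. Part (i) gives
\begin{equation}\label{eq:ell}
\int_0^{2mT}\ell(t)dt\leq C\theta,\qquad\ell(t)\leq C\eta t^{-3/2}\quad(t\leq2mT),
\end{equation}
and therefore
\begin{equation}\label{eq:g}
\|g\|_\infty\leq C\theta,\qquad\sup_z\bE g(z+Y_t)\leq\int_t^{t+mT}\ell(\tau)d\tau\leq C\min(\theta,\eta t^{-1/2}).
\end{equation}
It also gives
\begin{equation}\label{eq:Gamma}
\Gamma_N:=\int_0^1\ell^*(t)dt\asymp\theta.
\end{equation}
Part (ii) and \eqref{eq:lambda} give
\begin{equation}\label{eq:energy}
\int\Big(u\int_{B_e}|\psi|\Big)^2\Lambda(de)\leq C\sigma^2\|\psi\|_1\|\psi\|_*.
\end{equation}

Any two lineages of $\xi^\circ$ evolve as a neutral dual with two particles. Let $\Delta_t$ be their separation and $\tau_c$ the time at which they merge. The subscript in $\bP_z$ indicates that $\Delta_0=z$.

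\begin{lemma}\label{lem:pair}
For bounded measurable $\psi\geq0$ and $h>0$,
\begin{enumerate}
\item[(i)] $\bP_z(\tau_c\leq h)\leq2\int_0^h\bE\lambda(z+Y_t)dt$;
\item[(ii)] $\bE_z[\psi(\Delta_h);\,h<\tau_c]\leq\big(\bE[\psi(z+Y_h)^2]\big)^{1/2}$;
\item[(iii)] $\bE_z\int_0^{h\wedge\tau_c}\psi(\Delta_t)dt\leq2\sup_{z'}\int_0^h\bE\psi(z'+Y_t)dt$.
\end{enumerate}
\end{lemma}

Although nearby particles may interact strongly, those present at a given time are well separated.

\begin{lemma}\label{lem:sep}
Start $\xi$ from one particle and fix $\tau>0$. Let $\psi=\tilde g$, or, in (B), let $\psi=\one\{|\cdot|\leq2\delta R\}$. Then
\[
\sup_{a\in\R^d}\bE\sum_{i\neq j}\psi(\xi^i_\tau-\xi^j_\tau-a)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $0<h<\tau$. With probability at most $Ch$, a selective event marks a particle during $[\tau-h,\tau]$. By Cauchy-Schwarz and Lemma \ref{lem:dual}(ii), this event contributes at most $C\sqrt h$. On its complement, $\xi_\tau$ is the state at time $h$ of the neutral dual started from $\xi_{\tau-h}$. By Lemma \ref{lem:pair}(ii), the remaining contribution is at most
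\[
\bE[n_{\tau-h}^2]\,\sup_z\big(\bE\psi(z+Y_h)\big)^{1/2}.
\]
This tends to zero. For $\tilde g$ we use \eqref{eq:g}, and for the indicator we use that $Y_h$ converges to a non-degenerate Gaussian vector. Finally let $h\to0$.
\end{proof}

\subsection{The martingale representation}

We use the following form of the Clark-Ocone formula.

\begin{theorem}[{\cite[Theorem 1.1]{LP11}}]\label{thm:CO}
If $A$ is a square-integrable function of $\Pi$, then
\[
A=\E A+\int D_{s,e}\,\tilde\Pi(ds,de),\qquad
D_{s,e}=\E\big[A(\Pi\cup\{(s,e)\})-A(\Pi)\,\big|\,\mathcal F_{s-}\big],
\]
and $D$ is square-integrable with respect to $\mathbb P\otimes ds\otimes\Lambda$.
\end{theorem}

Suppose that $A$ is a bounded function of $q_t$. Let $U_\tau(q)$ be the expectation of the same function at time $\tau$, for the process started from $q$. By the Markov property,
\begin{equation}\label{eq:D}
D_{s,e}=\one_{s\leq t}\big(U_{t-s}(\Theta_eq_{s-})-U_{t-s}(q_{s-})\big).
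\end{equation}

\begin{lemma}\label{lem:cov}
Let $H$ and $H'$ be multilinear functions bounded by $1$. With a constant that does not depend on their numbers of variables,
\begin{align}
\big|\Cov\big(H(q_t(\mathbf x)),H'(q_t(\mathbf x'))\big)\big|&\leq C\sum_{i,j}\tilde g(x_i-x'_j),\label{eq:cov}\\
\big|\E H(q_t(\mathbf x))-H(w_t(\mathbf x))\big|&\leq C\sum_{i\neq j}\tilde g(x_i-x_j).\label{eq:fact}
\end{align}
\end{lemma}

\begin{proof}
For $A=H(q_t(\mathbf x))$, duality gives $U_\tau(q)=\bE H_\tau(q(\xi_\tau))$. We have $|\partial_iH_\tau|\leq2$ and $|\Theta_eq-q|\leq u\one_{B_e}$. So Lemma \ref{lem:dual}(iii) yields the deterministic bound
\begin{equation}\label{eq:infl}
|D_{s,e}|\leq Cu\sum_i\bP\big(x_i+X_{c_N(t-s)}\in B_e\big).
\end{equation}
The covariance equals $\E\int_0^t\!\int D_{s,e}D'_{s,e}\,\Lambda(de)ds$. By \eqref{eq:infl} and \eqref{eq:lambda}, its modulus is at most $C\sum_{i,j}g(x_i-x_j')$. It is also at most $1$, and \eqref{eq:cov} follows.

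For \eqref{eq:fact}, replace $q_t(x_i)$ by $w_t(x_i)$ for $i=1,2,\dots$ in turn. The $i$-th replacement changes the expectation by the covariance of $q_t(x_i)$ with a multilinear function of $(q_t(x_j))_{j>i}$ bounded by $2$. Now apply \eqref{eq:cov}.
\end{proof}

Combining \eqref{eq:cov} with \eqref{eq:cluster}, Lemma \ref{lem:kernel}(ii) and \eqref{eq:g}, we obtain, for every polynomial $G$,
\begin{gather}
\Var\la q_t,\phi\ra+\Var\la\bG(q_t),\phi\ra\leq C\sigma^2\|\phi\|_*^2,\label{eq:var1}\\
\Var q_t(x)\leq C\theta,\qquad\Var\big(P_\tau\bG(q_t)(x)\big)\leq C\min(\theta,\eta\tau^{-1/2}).\label{eq:var2}
\end{gather}

\section{The central limit theorem - proof of Theorem \ref{thm:clt}}\label{sec:clt}

We first identify the limit of the mean. We then show that the integrand \eqref{eq:D} is close to a linear function of $\Theta_eq-q$, with a deterministic coefficient. The theorem will follow from the martingale central limit theorem.

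\subsection{Local equilibrium}

Start the dual from one particle at the origin with $H_0(k)=k$. By translation invariance,
\[
w_t(x)=\bE H_t(w_0(x+\xi_t)).
\]
The first and second partial derivatives of $H_t$ are bounded by $1$ and $2$. By Lemma \ref{lem:dual}(ii), the spatial derivatives of $w_t$ up to order two are therefore bounded uniformly in $N$ and $t$. Taking expectations in \eqref{eq:sde} then shows that $\partial_tw_t$ is uniformly bounded, and that
\begin{equation}\label{eq:mean}
w_t=P_tw_0-b\int_0^tP_{t-s}\,\E\bF(q_s)\,ds.
\end{equation}

\begin{lemma}\label{lem:loc}
For every polynomial $G$, for $N$ large and $\eta^{2/3}\leq t\leq T$,
\[
\|\E\bG(q_t)-G_N(w_t)\|_\infty\leq C(\eta^{2/3}+\delta^\alpha).
\]
\end{lemma}

\begin{proof}
It suffices to consider $G(v)=v^n$. Let $h=\eta^{2/3}\leq1$ and $\tau\in[0,h]$. Start $\xi$ and $\xi^\circ$ from the same $n$-cluster, with $H_0$ the product of all variables, and set
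\[
\Sigma(\tau)=\bE\sum_{i\neq j}g(\xi^{\circ,i}_\tau-\xi^{\circ,j}_\tau).
\]
With probability $1-O(h)$, we have $\xi_\tau=\xi^\circ_\tau$ and $H_\tau$ is still the product of all variables. Duality and \eqref{eq:fact} thus give
\[
\E\bG(q_t)(x)=\bE\prod_iw_{t-\tau}(x+\xi^{\circ,i}_\tau)+O(h+\Sigma(\tau)).
\]
The law of $\xi^\circ_\tau$ is invariant under $z\mapsto-z$, so we may average the product with its reflection. The first-order terms of its Taylor expansion then cancel. Using \eqref{eq:move} and the bounds on the derivatives of $w$, we get
\[
\bE\prod_iw_{t-\tau}(x+\xi^{\circ,i}_\tau)=\bE\big[w_t(x)^{n^\circ_\tau}\big]+O(h+\delta^\alpha).
\]
By the Markov property and Lemma \ref{lem:pair}(i), $\bP(n_\tau^\circ\neq n_1^\circ)\leq2\Sigma(\tau)$. Together with \eqref{eq:cluster}, this gives
\[
\|\E\bG(q_t)-G_N(w_t)\|_\infty\leq C(h+\delta^\alpha+\Sigma(\tau)).
\]
The left-hand side does not depend on $\tau$, so we average over $\tau\in[0,h]$. By Lemma \ref{lem:pair}(iii) and \eqref{eq:g},
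\[
\frac1h\int_0^h\Sigma(\tau)d\tau\leq\frac Ch\int_0^h\eta\tau^{-1/2}d\tau\leq C\eta h^{-1/2}=C\eta^{2/3}.\qedhere
\]
\end{proof}

\subsection{Convergence to the deterministic limit}

\begin{proposition}\label{prop:lln}
For every $w_0\in\mathcal C$, $\ \sup_{t\leq T}\|w_t-f_t\|_\infty\to0$.
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:loc} for $s\geq\eta^{2/3}$ and a trivial bound for smaller $s$. Then \eqref{eq:mean} becomes
\begin{equation}\label{eq:mean2}
w_t=P_tw_0-b\int_0^tP_{t-s}F_N(w_s)\,ds+O(\eta^{2/3}+\delta^\alpha),
\end{equation}
uniformly on $[0,T]\times\R^d$. The characteristic exponent of $X$ converges to that of the L\'evy process with generator $\D$. Hence
\begin{equation}\label{eq:semi}
\sup_{t\leq T}\|P_t\psi-\exp(t\D)\psi\|_\infty\to0,
\end{equation}
uniformly over functions $\psi$ with a common bound and a common Lipschitz constant. Subtract the mild form of \eqref{eq:pde} from \eqref{eq:mean2}. Since $F_N\to F_*$, Gronwall's lemma gives the result.
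\end{proof}

\subsection{The effect of a single event}

Fix $\phi\in\mathcal S(\R^d)$ and $0\leq s<t\leq T$, and let $\tau=t-s$. Let $D_{s,e}$ be the integrand \eqref{eq:D} for $A=\la q_t,\phi\ra$, and recall the function $\varphi_{s,t}$ from \eqref{eq:back}. It is continuous, and $\|\varphi_{s,t}\|_*\leq C$. Since $q_{s-}=q_s$ almost surely, we do not distinguish between them. The following result is the main step of the proof.

\begin{proposition}\label{prop:resp}
Almost surely, $\int D_{s,e}^2\,\Lambda(de)\leq C\sigma^2$ and $\sup_e|D_{s,e}|\leq o(\sigma)$, where both bounds are deterministic and uniform in $s$ and $t$. Moreover,
\[
\sigma^{-2}\,\E\int\big(D_{s,e}-\la\Theta_eq_s-q_s,\varphi_{s,t}\ra\big)^2\Lambda(de)\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Write $\xi$, $H$ and $n$ for the dual at time $\tau$, started from one particle at the origin. Then $U=U_\tau$ is given by
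\[
U(q)=\int\phi(y)\,\bE H(q(y+\xi))\,dy.
\]
Define
\[
\Psi(z;q)=\bE\sum_i\phi(z-\xi^i)\,\partial_iH\big(q(z-\xi^i+\xi)\big),\qquad\Phi(z)=\bE\sum_i|\phi(z-\xi^i)|.
\]
Then $|\Psi(z;q)|\leq\Phi(z)$ and $\|\Phi\|_*\leq C$. Note that $\partial_iH$ does not depend on its $i$-th variable.

Let $q$ and $q+\gamma$ take values in $[0,1]$. Apply Taylor's formula to $H$, using $|\partial_iH|\leq1$, $|\partial_i\partial_jH|\leq2$ and $\partial_i^2H=0$, and substitute $z=y+\xi^i$. This gives
\begin{align}
|U(q+\gamma)-U(q)|&\leq\la|\gamma|,\Phi\ra,\label{eq:T1}\\
|U(q+\gamma)-U(q)-\la\gamma,\Psi(\cdot\,;q)\ra|&\leq\int|\gamma(z)|\,\bE\sum_{i\neq j}|\phi(z-\xi^i)|\,|\gamma(z-\xi^i+\xi^j)|\,dz.\label{eq:T2}
\end{align}
By \eqref{eq:T1}, $|D_{s,e}|\leq u\int_{B_e}\Phi$. The first bound of the proposition follows from \eqref{eq:energy}. The second follows because $u\int_{B_e}\Phi$ is at most $Cu\delta^d$ in (B) and at most $Cu$ in (S).

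\emph{Step 1: linearisation.} Take $\gamma=\Theta_eq_s-q_s$ in \eqref{eq:T2}. The right-hand side is at most $u\int_{B_e}\Phi_2$, where
\[
\Phi_2(z)=\bE\sum_{i\neq j}|\phi(z-\xi^i)|\,\one\{|\xi^i-\xi^j|\leq2\delta R\}\ \text{ in (B)},\qquad
\Phi_2(z)=u\,\bE\sum_{i\neq j}|\phi(z-\xi^i)|\ \text{ in (S)}.
\]
We have $\|\Phi_2\|_*\to0$, by Lemma \ref{lem:sep} in (B) and because $u=\sigma^2\to0$ in (S). By \eqref{eq:energy}, we may therefore replace $D_{s,e}$ by $\la\Theta_eq_s-q_s,\Psi(\cdot\,;q_s)\ra$. Since $\|\Psi(\cdot\,;q_s)-\varphi_{s,t}\|_*\leq C$, a second use of \eqref{eq:energy} reduces the proposition to
\begin{equation}\label{eq:goal}
\E\|\Psi(\cdot\,;q_s)-\varphi_{s,t}\|_1\to0.
\end{equation}
By Lemma \ref{lem:dual}(iii), $\Phi(z)\leq C\,\bE|\phi(z-X_{c_N\tau})|$. The variables $X_{c_N\tau}$ are tight, so $\int_{|z|>K}\Phi\to0$ as $K\to\infty$, uniformly in $N$. It is thus enough to prove that $\E|\Psi(z;q_s)-\varphi_{s,t}(z)|\to0$ for each $z$.

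\emph{Step 2: $\Psi(z;q_s)$ is asymptotically deterministic.} Let $S=\sum_{i\neq j}\tilde g(\xi^i-\xi^j)$, so that $S\leq n^2$. Applying \eqref{eq:fact} to each $\partial_iH$,
\[
|\E\Psi(z;q_s)-\Psi(z;w_s)|\leq C\,\bE[nS]\leq C(\bE n^4)^{1/2}(\bE S)^{1/2}.
\]
Let $\xi'$ be an independent copy of $\xi$. By \eqref{eq:cov},
\[
\Var\Psi(z;q_s)\leq C\,\bE\sum_{i\neq j}\sum_{i'\neq j'}\tilde g\big((\xi^j-\xi^i)-(\xi'^{j'}-\xi'^{i'})\big)\leq C\,\bE[n^2]\sup_a\bE\sum_{i\neq j}\tilde g(\xi^j-\xi^i-a).
\]
Both right-hand sides tend to zero by Lemma \ref{lem:sep}. Furthermore,
\[
|\Psi(z;w_s)-\Psi(z;f_s)|\leq C\,\bE[n^2]\,\|w_s-f_s\|_\infty\to0.
\]

\emph{Step 3: identification.} It remains to show that $\Psi(z;f_s)\to\varphi_{s,t}(z)$. Let $w'\in\mathcal C$, $\gamma=w'-f_s$ and $\epsilon\in(0,1)$, so that $f_s+\epsilon\gamma\in\mathcal C$. By \eqref{eq:T2}, uniformly in $N$,
\[
U(f_s+\epsilon\gamma)-U(f_s)=\epsilon\la\gamma,\Psi(\cdot\,;f_s)\ra+O(\epsilon^2).
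\]
Let $\mathcal T_\tau$ be the solution map of \eqref{eq:pde}. Apply Proposition \ref{prop:lln} to the two initial conditions $f_s+\epsilon\gamma$ and $f_s$. The left-hand side converges to
\[
\la\mathcal T_\tau(f_s+\epsilon\gamma)-\mathcal T_\tau(f_s),\phi\ra=\epsilon\la\gamma,\varphi_{s,t}\ra+O(\epsilon^2).
\]
The equality holds because \eqref{eq:back} is the adjoint of the linearisation of \eqref{eq:pde}. Letting $\epsilon\to0$ gives $\la\gamma,\Psi(\cdot\,;f_s)\ra\to\la\gamma,\varphi_{s,t}\ra$. Subtracting the case $w'=0$, we find that
\[
\la w',\Psi(\cdot\,;f_s)\ra\to\la w',\varphi_{s,t}\ra\qquad\text{for all }w'\in\mathcal C.
\]
Finally, the definition of $\Psi$ shows that $\Psi(\cdot\,;f_s)$ is Lipschitz with constant at most $C\,\bE[n^2]$. By this equicontinuity, the convergence holds pointwise. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Convergence of the noise}

\begin{lemma}\label{lem:noise}
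If $s>0$ and $\|\varphi\|_*<\infty$, then
\[
\sigma^{-2}\int\la\Theta_eq_s-q_s,\varphi\ra^2\Lambda(de)\longrightarrow Q_s(\varphi)\quad\text{in }L^1(\mathbb P).
\]
\end{lemma}

\begin{proof}
By the argument for \eqref{eq:energy}, treating selective events as neutral changes the left-hand side by $O(s_N)$. So we may suppose that $k$ is a Bernoulli variable with mean $\overline{q_s}(x,r)$.

In (B), with all averages taken over the radius $\delta R$, the left-hand side is then
\[
V_R^2\int\bE_k\Big[\big(\overline{(k-q_s)\varphi}(x)\big)^2\Big]dx,
\]
where $\bE_k$ averages over $k$. The difference between $\overline{(k-q_s)\varphi}(x)$ and $(k-\overline{q_s}(x))\varphi(x)$ is bounded by the average of $|\varphi(\cdot)-\varphi(x)|$ over the ball. This bound tends to zero in $L^2(dx)$. With $G(v)=v(1-v)$, the left-hand side is therefore
\[
V_R^2\la G(\overline{q_s}),\varphi^2\ra+o(1)=V_R^2\la\bG(q_s),\varphi^2\ra+o(1).
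\]
Its variance tends to zero by \eqref{eq:var1}. Its mean tends to $\kappa V_R^2\la G(f_s),\varphi^2\ra$ by Lemma \ref{lem:loc} and Propositions \ref{prop:lln} and \ref{prop:eff}(i).

In (S), the left-hand side is the expression defining $Q_s(\varphi)$, with $q_s$ in place of $f_s$ and with $r$ restricted to $[\delta,\infty)$. For fixed $(x,r)$, each average in the integrand converges in probability, by \eqref{eq:var1} and Proposition \ref{prop:lln}. The integrand is dominated by $r^{-d-\alpha-1}(\int_{B(x,r)}|\varphi|)^2$, which is integrable because $0<\alpha<d$. Dominated convergence concludes the proof.
\end{proof}

\subsection{Tightness}

Let $\phi\in\mathcal S(\R^d)$. By \eqref{eq:sde}, $\la Z^N_t,\phi\ra=\int_0^ta_s\,ds+M^N_t$, where $M^N$ is a martingale and
\[
a_s=\la Z^N_s,L\phi\ra-b\sigma^{-1}\la\bF(q_s)-\E\bF(q_s),\phi\ra.
\]
We have $\|L\phi\|_*\leq C\int(1\wedge r^2)\nu(dr)\leq C$, so \eqref{eq:var1} gives $\E a_s^2\leq C$. By \eqref{eq:energy}, $d\la M^N\ra_t\leq C\,dt$. Doob's inequality now gives
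\begin{equation}\label{eq:sup}
\E\sup_{t\leq T}\la Z^N_t,\phi\ra^2\leq C.
\end{equation}
Moreover, the increment of $\la Z^N,\phi\ra$ between two stopping times at distance at most $h$ has second moment at most $Ch$. By Aldous' criterion \cite[Theorem 6.8]{Wal86}, $\la Z^N,\phi\ra$ is tight in $D([0,T],\R)$.

\subsection{Conclusion of the proof}

The first two claims of Theorem \ref{thm:clt} follow from Proposition \ref{prop:lln} and \eqref{eq:sup}. By Mitoma's theorem \cite[Theorems 6.13 and 6.15]{Wal86}, tightness of each $\la Z^N,\phi\ra$ and convergence of the finite-dimensional distributions imply convergence in $D([0,T],\mathcal S'(\R^d))$. It remains to prove the latter.

Take $t_1,\dots,t_l\leq T$ and $\phi_1,\dots,\phi_l\in\mathcal S(\R^d)$. Let $D^j$ and $\varphi^j$ be the corresponding integrands \eqref{eq:D} and solutions of \eqref{eq:back}, and set $\varphi_s=\sum_j\one_{s\leq t_j}\varphi^j_{s,t_j}$. By Theorem \ref{thm:CO}, $\sum_j\la Z^N_{t_j},\phi_j\ra$ is the value at time $T$ of the martingale
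\[
\mathcal M_t=\sigma^{-1}\int_0^t\!\!\int\sum_jD^j_{s,e}\,\tilde\Pi(ds,de).
\]
By Proposition \ref{prop:resp}, the jumps of $\mathcal M$ are bounded by a deterministic sequence tending to zero. By the same proposition and Lemma \ref{lem:noise}, the density of $\la\mathcal M\ra$ is uniformly bounded and converges in $L^1(\mathbb P)$ to $Q_s(\varphi_s)$ for almost every $s$. Hence $\la\mathcal M\ra_t\to\int_0^tQ_s(\varphi_s)ds$ in probability for every $t$.

These are the hypotheses of the martingale central limit theorem \cite[Theorem VIII.3.11]{JS87}. So $\mathcal M_T$ converges to a centred Gaussian variable with variance $\int_0^TQ_s(\varphi_s)ds$. This is the law of $\sum_j\la z_{t_j},\phi_j\ra$, and the Cram\'er-Wold device completes the proof. \qed

\section{The centering term - proofs of Theorems \ref{thm:centre} and \ref{thm:bias}}\label{sec:centre}

\subsection{Proof of Theorem \ref{thm:centre}}

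In each case it suffices to show that the proposed centering term is within $o(\sigma)$ of $w$, uniformly on $[0,T]\times\R^d$.

(i) By \eqref{eq:var2}, $\Var\overline{q_s}(x,r)\leq C\theta$. Taylor's formula therefore gives $\|\E\bF(q_s)-\bF(w_s)\|_\infty\leq C\theta$. Comparing \eqref{eq:mean} with \eqref{eq:fN} and using Gronwall's lemma,
\begin{equation}\label{eq:wf}
\sup_{t\leq T}\|w_t-f^N_t\|_\infty\leq C\theta.
\end{equation}
If $\theta=o(\sigma)$, then $\theta\to0$, and Proposition \ref{prop:eff}(ii) identifies the coefficients.

(ii) Here $\eta=\sigma^2$. The bounds on the derivatives of $w_s$ and \eqref{eq:move} give $\|\bF_N(w_s)-F_N(w_s)\|_\infty\leq C\delta^\alpha$. By \eqref{eq:mean2} and Gronwall's lemma,
\[
\|w_t-\tilde f^N_t\|_\infty\leq C(\sigma^{4/3}+\delta^\alpha).
\]
The same distance is also at most $C\theta$, by \eqref{eq:wf}, Proposition \ref{prop:eff}(ii) and Gronwall's lemma. It is therefore at most $C(\sigma^{4/3}+\sqrt{\theta\delta^\alpha})$. The ratio $\theta\delta^\alpha/\sigma^2$ equals $\delta^2$, $\delta^2|\log\delta|$ and $\delta$ in (B) with $d=1,2,3$, and $\delta^\alpha|\log\delta|$ in (S). It tends to zero in each case.

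(iii) Now $f_t$ has bounded derivatives up to order four, so $\|(L-\D)f_t\|_\infty\leq C\delta^2$. By Proposition \ref{prop:eff}(iv), $f$ solves the equation of $\tilde f^N$ up to an error $O(\delta)$. Hence $\|f_t-\tilde f^N_t\|_\infty\leq C\delta$. This is $o(\sigma)$ because $\sigma^2=u\delta$ with $u$ constant, and we conclude by (ii). \qed

\subsection{Proof of Theorem \ref{thm:bias}}

Here $\eta=o(\theta)$, $\sigma\to0$ and $F_*=F$. The proof rests on the following estimate.

\begin{lemma}\label{lem:localvar}
Let $(y_1,y_2)$ be a $2$-cluster. For each $t>0$, uniformly in $x$,
\[
\bE\Cov\big(q_t(x+y_1),q_t(x+y_2)\big)=\Gamma_Nf_t(x)(1-f_t(x))+o(\theta).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sde} and variation of constants,
\[
q_t-w_t=I-b\int_0^tP_{t-s}\big(\bF(q_s)-\E\bF(q_s)\big)ds,\qquad
I=\int_0^t\!\!\int P_{t-s}(\Theta_eq_{s-}-q_{s-})\,\tilde\Pi(ds,de).
\]
By \eqref{eq:var2}, at every point the left-hand side has $L^2(\mathbb P)$ norm $O(\theta^{1/2})$, and the time integral has norm $O(\eta^{1/2})=o(\theta^{1/2})$. So we may replace $q_t$ by $I$ in the covariance.

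Let $z_i=x+y_i+X^i_\tau$, with $X^1,X^2$ independent copies of $X$. The isometry gives
\begin{multline}\label{eq:II}
\bE\,\E[I(x+y_1)I(x+y_2)]\\
=\int_0^t\bE\int u^2\one\{z_1,z_2\in B_e\}\,\E\big[(k-q_{t-\tau}(z_1))(k-q_{t-\tau}(z_2))\big]\Lambda(de)\,d\tau.
\end{multline}
Put $v=f_t(x)$. If the inner expectation is replaced by $v(1-v)$, then by \eqref{eq:lambda} and \eqref{eq:ell} we obtain
\[
v(1-v)\int_0^t\ell^*(\tau)d\tau=v(1-v)\Gamma_N+O(\eta).
\]

It remains to bound the error in this replacement. Fix $\epsilon>0$. Events of radius larger than $\epsilon$ contribute at most $Cu\,\nu((\epsilon,\infty))$, which is $o(\theta)$. Consider an event with ball $B(x',r)$, where $r\leq\epsilon$. By \eqref{eq:var2}, we can replace $q_{t-\tau}(z_i)$ by $w_{t-\tau}(z_i)$ at a cost $O(\theta^{1/2})$. Averaged over the other data of the event, $k$ has mean $\overline{w_{t-\tau}}(x',r)+O(s_N)$. Since $w$ is Lipschitz in space and time and converges to $f$, the averaged inner expectation is
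\[
v(1-v)+O\big(\epsilon+\tau+1\wedge|z_1-x|\big)+o(1).
\]
This error does not involve $z_2$. Integrating over $e$ and $X^2_\tau$ thus produces a factor at most $\sup_a\bE\lambda(a+X_\tau)=\ell(\tau/2)$. By \eqref{eq:move}, the total error is at most
\[
C\int_0^t\ell(\tau/2)\big(\epsilon+\sqrt\tau+o(1)\big)d\tau.
\]
Split this integral at $\tau=\epsilon^2$ and use \eqref{eq:ell}. We obtain the bound $C\epsilon\theta+o(\theta)$, and $\epsilon$ is arbitrary.
\end{proof}

Let $A=\overline{q_t}(x,r)$. By \eqref{eq:infl}, its integrand in Theorem \ref{thm:CO} satisfies the deterministic bounds $|D_{s,e}|\leq Cu\leq C\theta$ and $\int_0^t\!\int D_{s,e}^2\Lambda(de)ds\leq C\theta$. Kunita's inequality \cite[Theorem 4.4.23]{App09} gives
\[
\E(A-\E A)^4\leq C\,\E\Big(\int_0^t\!\!\int D_{s,e}^2\Lambda(de)ds\Big)^2+C\,\E\int_0^t\!\!\int D_{s,e}^4\Lambda(de)ds\leq C\theta^2.
\]
Hence $\E F(A)=F(\E A)+\frac12F''(\E A)\Var A+O(\theta^{3/2})$. We average this identity as in the definition of $\bF$. Since $\Var A\leq C\theta$, Proposition \ref{prop:lln} and \eqref{eq:move} allow us to replace $F''(\E A)$ by $F''(f_t)$. Lemma \ref{lem:localvar} then gives, for each $t>0$,
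\[
\big\|\E\bF(q_t)-\bF(w_t)-\tfrac12\Gamma_Nf_t(1-f_t)F''(f_t)\big\|_\infty=o(\theta).
\]
The left-hand side is also $O(\theta)$ uniformly in $t$.

Set $\beta^N=(w-f^N)/\Gamma_N$, which is bounded by \eqref{eq:wf}. By \eqref{eq:mean}, \eqref{eq:fN} and dominated convergence,
\[
\beta^N_t=-b\int_0^tP_{t-s}\Big[\frac{\bF(w_s)-\bF(f^N_s)}{\Gamma_N}+\tfrac12f_s(1-f_s)F''(f_s)\Big]ds+o(1),
\]
uniformly on $[0,T]\times\R^d$. The functions $f_s$ and $\beta_s$ are uniformly Lipschitz. By Taylor's formula, the quotient therefore equals
\[
F'(f_s)\beta_s+O(\|\beta^N_s-\beta_s\|_\infty)+o(1).
\]
Subtracting the mild equation for $\beta$, and using \eqref{eq:semi} and Gronwall's lemma, we obtain \eqref{eq:bias}.

Finally, \eqref{eq:bias} shows that
\[
\sigma^{-1}(q-f^N)=Z^N+(\Gamma_N/\sigma)(\beta+o(1)).
\]
The function $\beta$ vanishes identically only if its source term does. The last two claims thus follow from Theorem \ref{thm:clt}. \qed

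\appendix
\section{Estimates on ancestral lineages}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $\chi$ be the characteristic function of the uniform law on the unit ball. It is real and square-integrable, and $1-\chi(\zeta)^2\asymp1\wedge|\zeta|^2$. The characteristic function of $Y_t$ is $\exp(-2t\Upsilon)$, where
\[
\Upsilon(\zeta)=\int(1-\chi(r\zeta)^2)\,\nu(dr)\asymp\min(|\zeta|,\delta^{-1})^\alpha.
\]
By Fourier inversion,
\begin{equation}\label{eq:fourier}
\bE\lambda(z+Y_t)=\frac{uV_1}{(2\pi)^d}\int\!\!\int\chi(\zeta)^2\exp(-2t\Upsilon(\zeta/r))\cos(\zeta\cdot z/r)\,d\zeta\,\nu(dr),
\end{equation}
which is largest at $z=0$. On the support of $\nu$ we have $r\geq c\delta$, so
\[
cr^{-\alpha}(1\wedge|\zeta|)^\alpha\leq\Upsilon(\zeta/r)\leq Cr^{-\alpha}|\zeta|^\alpha.
\]
At $z=0$, the inner integral in \eqref{eq:fourier} is therefore $\asymp(1+tr^{-\alpha})^{-d/\alpha}$. The lower bound only uses the region $|\zeta|\leq c$, for any small fixed $c$.

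For $\ell^*$, the cosine is replaced by $1-\Upsilon(\zeta/r)/|\nu|$. This factor lies in $[0,1]$ and exceeds $1/2$ for $|\zeta|\leq c$. Thus both $\ell(t)$ and $\ell^*(t)$ are $\asymp u\int(1+tr^{-\alpha})^{-d/\alpha}\nu(dr)$. In (B), this is the stated order. In (S), it is a constant times
\[
u\int_0^{\delta^{-\alpha}}(1+tx)^{-d/\alpha}dx\asymp u(\delta^\alpha+t)^{-1},
\]
because $d>\alpha$.

For (ii), note that $\|\lambda\|_1=V_R^2\sigma^2$ in (B), while $\lambda(z)\leq C\sigma^2|z|^{-\alpha}$ with $\alpha<d$ in (S). This gives the bound for $\lambda$. The bound for $g$ follows, since $g$ is a mixture of translates of $\lambda$ with total weight $mT$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Let $J(z,dz')$ be the jump kernel of $\Delta$ due to events which mark exactly one of the two lineages. Let $J_0$ be the jump kernel of $Y$.

Consider two independent walks, driven by independent families of events. When one of them jumps in an event whose ball contains the other, \emph{flag} the jump with probability $u$. The unflagged jumps of their difference have kernel $J$. The flagged jumps have kernel $J_0-J$, whose total mass is $2\lambda(z)$. Let $\tau_0$ be the time of the first flag.

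Let $\Delta^*$ be the jump process with kernel $J$ started at $z$, and set $\mathcal I=\int_0^h\lambda(\Delta^*_t)dt$. The two lineages merge at rate $\lambda(\Delta)$, so
\begin{equation}\label{eq:FK}
\begin{aligned}
\bE_z[\psi(\Delta_h);h<\tau_c]&=\bE[\psi(\Delta_h^*)\exp(-\mathcal I)],\\
\bE[\psi(z+Y_h);h<\tau_0]&=\bE[\psi(\Delta_h^*)\exp(-2\mathcal I)].
\end{aligned}
\end{equation}
Taking $\psi=1$ gives
\begin{equation}\label{eq:flag}
\tfrac12\bP_z(\tau_0\leq h)\leq\bP_z(\tau_c\leq h)\leq\bP_z(\tau_0\leq h).
\end{equation}
The expected number of flags before time $h$ is $2\int_0^h\bE\lambda(z+Y_t)dt$, which proves (i). Part (ii) follows from \eqref{eq:FK} by the Cauchy-Schwarz inequality.

For (iii), let $\Xi_t(z)=\int_0^{h-t}\bE\psi(z+Y_s)ds$, and let $\Xi^*$ be its supremum over $t$ and $z$. Let $\mathcal A$ be the generator of $\Delta$ killed at $\tau_c$, and let $\mathcal A_0$ be that of $Y$. Since $\Xi\geq0$,
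\[
\mathcal A\Xi_t(z)=\mathcal A_0\Xi_t(z)-\int\Xi_t(z')\,(J_0-J)(z,dz')+\lambda(z)\Xi_t(z)\leq\mathcal A_0\Xi_t(z)+\lambda(z)\Xi^*.
\]
We have $(\partial_t+\mathcal A_0)\Xi=-\psi$ and $\Xi_h=0$. Dynkin's formula therefore gives
\[
\bE_z\int_0^{h\wedge\tau_c}\psi(\Delta_t)dt\leq\Xi_0(z)+\Xi^*\,\bE_z\int_0^{h\wedge\tau_c}\lambda(\Delta_t)dt.
\]
The last expectation equals $\bP_z(\tau_c\leq h)\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
(i) The form of $F_N$ follows from \eqref{eq:cluster}. Since $\E q^\circ_1=v$, the quantity $v-F_N(v)$ is an average of values of $p$. For $G(v)=v(1-v)$, \eqref{eq:cluster} gives $G_N=\kappa_NG$, where $\kappa_N=\bP(\tau_c>1)$ for two lineages started from a $2$-cluster.

(ii) By Lemma \ref{lem:pair}(i) and \eqref{eq:g}, starting from $n$ particles we have $\bP(n^\circ_1<n)\leq C\theta$. This gives both upper bounds. For the lower bound, start the independent walks from a $2$-cluster. The expected number of flags in $[0,1]$ is $2\Gamma_N$. By the strong Markov property at $\tau_0$, it is at most $\bP(\tau_0\leq1)(1+2\|g\|_\infty)$. Now \eqref{eq:flag} gives
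\[
1-\kappa_N\geq\frac{\Gamma_N}{1+2\|g\|_\infty}\geq c(\theta\wedge1).
\]

(iii) Let $K$ be the number of jumps in $[0,1]$ which are eligible for a flag, so that $\bE K=2\Gamma_N/u$. By \eqref{eq:flag} and Jensen's inequality,
\[
\kappa_N\geq\bE(1-u)^K\geq(1-u)^{2\Gamma_N/u}\geq\exp(-4\Gamma_N).
\]

(iv) By scaling, $n^\circ_1$ has the law of the number of lineages at time $\delta_N^{-2}$ in the system with $\delta=1$. This number is non-increasing in time, so $F_N$ and $\kappa_N$ converge. We have $\kappa<1$ by (ii).

To see that $\kappa>0$, take $\delta=1$. By Lemma \ref{lem:pair}(i) and \eqref{eq:fourier}, $\bP_z(\tau_c<\infty)$ is at most a constant times the Fourier transform of $\chi^2/(1-\chi^2)$ at $z/R$. This function is integrable for $d\geq3$, so the bound tends to zero as $|z|\to\infty$. Two lineages at distinct points reach any given distance without merging with positive probability. Hence $\kappa>0$.

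Finally let $d=3$, so that $\ell(\tau)\leq C\delta\tau^{-3/2}$ for all $\tau>0$. Apply Lemma \ref{lem:pair}(i), and then Lemma \ref{lem:pair}(iii) with $\psi(z)=\int_0^\infty\bE\lambda(z+Y_\tau)d\tau$. We obtain
\[
\bP(n^\circ_1\neq n^\circ_\infty)\leq\int_0^1\bP(n^\circ_t\neq n^\circ_\infty)dt\leq C\int_0^1\!\!\int_t^\infty\ell(\tau)\,d\tau\,dt\leq C\delta.
\]
By \eqref{eq:cluster}, this bounds $\sup_{[0,1]}|F_N-F_*|$ up to a constant.
\end{proof}

\end{document}
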